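\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ac}{\mathcal{A}^{\mathrm{loc}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oq}{\mathcal{O}}
\newcommand{\Gam}{\varGamma}
\newcommand{\GamL}{\varGamma_{\mathrm{L}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ini}{\operatorname{in}}
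\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ot}{\otimes}

\title{Twisted Spectral Triples on Quantum Groups\\
and Covariant Differential Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Twisted spectral triples are the natural candidate for a link between
covariant differential calculi on quantum groups and the noncommutative
geometry of Connes. We determine when a twist is compatible with a compact
resolvent. For any ergodic action of a compact quantum group, the twist of an
equivariant Dirac operator is an involution. For the $q$-deformation $G_q$ of
a simply connected compact semisimple Lie group two results are proved without
any equivariance. Twisted commutators, even with respect to an arbitrary
second representation, never form a finite dimensional left-covariant calculus
whose only closed functions are the constants. A twisted spectral triple over
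$\Oq(G_q)$ on $L^2(G_q)$ whose twist is not an involution exists if and only
if $G=\SU(2)$. In this case the squares of the possible twists are determined,
and a $3^+$-summable triple is constructed which has nonzero index and whose
noncommutative integral is the Haar state.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In the approach of A.~Connes \cite{Co} a geometry is encoded by a self-adjoint
operator $D$ which has compact resolvent and bounded commutators with the
coordinate algebra. The geometry of a quantum group, on the other hand, is
usually described by the covariant differential calculi of S.\,L.~Woronowicz
\cite{Wo}. I.~Heckenberger \cite{He} built Clifford algebras, spinor modules
and Dirac operators from such calculi, with the goal of relating the two
theories. A direct relation is ruled out by a theorem of K.~Schm\"udgen
\cite{Sch}: neither the $3D$-calculus nor the $4D_\pm$-calculi on $\SU_q(2)$
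are given by bounded commutators. Spectral triples on the quantum groups $G_q$
have been found since \cite{CP1}, \cite{DLSSV}, \cite{NT1}, but they do not
come from these calculi.

The vector fields of a quantum group obey a twisted Leibniz rule. This
suggests to ask for boundedness of the twisted commutators $Dx-\sigma(x)D$
instead. Twisted spectral triples were introduced by A.~Connes and
H.~Moscovici \cite{CM}, and quantum groups have been regarded as a natural
field of application ever since. Bounded twisted commutators are indeed
abundant. U.~Kr\"ahmer and E.~Wagner \cite{KW} represented arbitrary covariant
calculi by them, allowing $\sigma$ to be a second representation. Twisted
Dirac operators were constructed by F.~D'Andrea \cite{DA} on the quantum
4-sphere and by J.~Kaad and R.~Senior \cite{KSe} on $\SU_q(2)$, see also
\cite{KK}. M.~Matassa and R.~Yuncken \cite{MY} developed a pseudodifferential
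calculus for this situation. The difficulty has always been to obtain a
nontrivial twist and a compact resolvent at the same time. Compactness is left
open in \cite{DA}, and in \cite{KSe} it holds only relative to a semifinite
trace. In the example of \cite{MY} the twist is trivial on the coordinate
algebra.

The purpose of this paper is to decide when the two requirements can be
combined. There are three main results.

The first one concerns an arbitrary compact quantum group and an arbitrary
quantum homogeneous space of it. If $D$ is equivariant and has compact
resolvent, then $\sigma^2=\id$ (Theorem \ref{t-equiv}). Thus an equivariant
twist amounts to a sign.

For the other two results let $G$ be a simply connected compact semisimple Lie
group and $0<q<1$. No equivariance of $D$ is assumed. The second result
extends Schm\"udgen's theorem to twisted commutators and to all ranks. Take
any $*$-representation of $\Oq(G_q)$, any bounded second representation, and
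any $D$ with compact resolvent. If the twisted commutators form a finite
dimensional left-covariant calculus, then its differential vanishes on the
quantum flag manifold $\Oq(G_q/T)$ (Theorem \ref{t-calc}). In particular the
calculi used in \cite{He} do not come from a twisted spectral triple, not even
in the wide sense of \cite{KW}.

The third result is a dichotomy for twisted spectral triples over $\Oq(G_q)$
in normal representations, such as $L^2(G_q)\ot S$ with any spinor space $S$.
If the rank of $G$ is at least two, then every twist is an involution. For
$\SU_q(2)$ the square of the twist lies in an explicit interval of powers of
the modular automorphism (Theorem \ref{t-main}), and the whole interval occurs
(Theorem \ref{t-ex}). One of these triples is $3^+$-summable, has nonzero
index, and has the Haar state as its noncommutative integral. It is formed
with the ordinary operator trace, whereas in \cite{Ma} a weight is inserted.
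We know of no earlier example of this kind. In higher rank the Haar state is
not the integral of such a triple even if the algebra is enlarged inside
$L^\infty(G_q)$ (Corollary \ref{c-haar}).

The proofs of the first and the third result rest on one observation. An
isometry which is rescaled by the twist satisfies an inequality of the type
used by A.~Lasota and J.\,A.~Yorke \cite{LY} for expanding maps. Iterating it,
one either moves all vectors into a fixed finite dimensional space, or obtains
a bounded perturbation of $D$ which commutes with a part of the algebra.
Neither is compatible with a compact resolvent.

Section \ref{s-tw} contains these operator theoretic lemmas, and in Section
\ref{s-eq} they are applied to ergodic actions. Section \ref{s-Gq} recalls the
facts about $\Oq(G_q)$ which are used afterwards. Covariant calculi are
treated in Section \ref{s-calc}, twisted spectral triples on $G_q$ in Section
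\ref{s-main}, and the example in Section \ref{s-ex}. An auxiliary statement on
automorphisms of $\Oq(G_q)$ is proved in the appendix.

Algebras and homomorphisms are complex and unital, and $*$-representations are
by bounded operators. For Hopf algebras and differential calculi we use the
terminology of \cite{KS} and Sweedler's notation. The Haar state is denoted by
$h$.

\section{Twisted commutators}\label{s-tw}

\textbf{Throughout, $H$ is an infinite dimensional Hilbert space and $D$ is a
self-adjoint operator on $H$ with compact resolvent.}
Let $E_L$ be the spectral projection of $D$ for $[-L,L]$. For $x,y\in B(H)$ we
write
\[
x\sim y
\]
if $x$ preserves $\dom D$ and $Dx-yD$ is bounded. This relation is not
symmetric.

\begin{defin}[\cite{CM}]
An automorphism $\sigma$ of a $*$-algebra $\Cc$ is called \emph{regular} if
$\sigma(x^*)=\sigma^{-1}(x)^*$ for all $x\in\Cc$. A \emph{twisted spectral
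triple} over $\Cc$ consists of $H$, $D$, a $*$-representation $\pi$ on $H$ and
a regular automorphism $\sigma$, the \emph{twist}, such that
$\pi(x)\sim\pi(\sigma(x))$ for all $x\in\Cc$.
\end{defin}

\begin{lemma}\label{l-basic}
Let $x,y\in B(H)$.\\
{\rm(i)} $x\sim y$ if and only if $\sup_L\|E_L(Dx-yD)E_L\|<\infty$.\\
{\rm(ii)} The relation $\sim$ is compatible with linear combinations and
products, and $x\sim y$ implies $y^*\sim x^*$.\\
{\rm(iii)} If $0\sim y$, then $y$ is compact.\\
{\rm(iv)} If $x\sim sx$ with $s\in\C\setminus\R$, then $x$ is compact.\\
{\rm(v)} Let $0<\epsilon<1$ and $D_\epsilon=(1+D^2)^{\epsilon/2}$. If
$x\sim sx$ with $s\in\R^\times$, then $x\sim|s|^\epsilon x$ holds with respect
to $D_\epsilon$.
\end{lemma}

\begin{proof}
If the supremum in (i) is finite, then the form
$\langle x\xi,D\eta\rangle-\langle yD\xi,\eta\rangle$ is bounded on the core
$\bigcup_LE_LH$, and hence on $\dom D$. Therefore $x\xi\in\dom D^*=\dom D$ for
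$\xi\in\dom D$. This proves (i), and (ii) follows. For (iii) write
$y=y(D-i)\cdot(D-i)^{-1}$.

In (iv) and (v) put $B=Dx-sxD$. Let $P_n$ be the spectral projection for
$[n,n+1)$. The operators $(D-sn)xP_n=BP_n+sx(D-n)P_n$ are uniformly bounded.
If $s\notin\R$, it follows that $\|xP_n\|=O(1/|n|)$. Hence
$\|x\sum_{|n|>N}P_n\|^2\le\sum_{|n|>N}\|xP_n\|^2\to0$, which gives (iv).

The derivative of $f(t)=(1+t^2)^{\epsilon/2}$ is a symbol of negative order.
So $f'(t)=\int k(\tau)e^{i\tau t}d\tau$ with $k\in L^1(\R)$, and
$f(t)=1+\int k(\tau)(e^{i\tau t}-1)(i\tau)^{-1}d\tau$. Since
$\|e^{i\tau D}x-xe^{i\tau sD}\|\le|\tau|\,\|B\|$, the operator $f(D)x-xf(sD)$
is bounded on $\dom D$, which is a core for $f(D)$. The function
$f(st)-|s|^\epsilon f(t)$ is bounded, and (v) follows.
\end{proof}

Recall that the operators with $x\sim x$ form a $*$-algebra which is closed
under holomorphic functional calculus. If $p$ is a projection in this algebra,
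then $D$ is a bounded perturbation of $pDp+(1-p)D(1-p)$. Hence $pDp$ is
self-adjoint with compact resolvent on $pH$. A relation $x\sim y$ between
operators commuting with $p$ passes to their restrictions to $pH$.

We let $D$ and $E_L$ act diagonally on $H^n$. If
$X=(x_1,\dots,x_n)^{\mathrm t}:H\to H^n$ is a column of operators, let
$X_k:H\to H^{n^k}$ be the column of all products $x_{j_1}\cdots x_{j_k}$.

\begin{lemma}\label{l-LY}
Suppose that $X$ is an isometry and $x_j\sim sx_j$ for all $j$, where $|s|<1$.
Then there is an $L$ with the following property. For each finite dimensional
subspace $V\subset\dom D$ and all large $k$, the map $E_LX_k$ is injective on
$V$.
\end{lemma}

\begin{proof}
Let $C=\|DX-sXD\|/(1-|s|)$. All $X_k$ are isometries, and by induction
\begin{align}
\|DX_k\xi\|\le|s|^k\|D\xi\|+C\|\xi\|,\qquad\xi\in\dom D.
\end{align}
For large $k$ the right hand side is at most $(C+1)\|\xi\|$ on $V$. With
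$L=2(C+1)$ we get $\|(1-E_L)X_k\xi\|\le\frac12\|\xi\|$ for $\xi\in V$.
\end{proof}

\begin{lemma}\label{l-iso}
Let $S$ be an isometry of $H$ such that $S\sim sS$, where $s>0$.\\
{\rm(i)} We have $s\ge1$.\\
{\rm(ii)} Suppose that $z\sim z$, $zS=\kappa Sz$ and $S^*z=\kappa zS^*$, where
$0<\kappa\le1$ and $\kappa s>1$. Then $z$ has an eigenvector.
\end{lemma}

\begin{proof}
If $s<1$, then Lemma \ref{l-LY} with $n=1$ and $\dim V>\dim E_LH$ gives a
contradiction.

In (ii) we have $s>1$, and $B=S^*DS-sD$ is bounded and symmetric. On $\dom D$,
\[
D^{(n)}:=s^{-n}S^{*n}DS^n=D+\sum_{k=0}^{n-1}s^{-k-1}S^{*k}BS^k.
\]
The series converges in norm. So the limit $D^{(\infty)}$ is self-adjoint on
$\dom D$ and has compact resolvent. Moreover
\[
[D^{(n)},z]=(\kappa s)^{-n}S^{*n}[D,z]S^n\longrightarrow0.
\]
Thus $z$ commutes with $D^{(\infty)}$ and preserves its finite dimensional
eigenspaces.
\end{proof}

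\section{Equivariant Dirac operators}\label{s-eq}

Let $\G$ be a compact quantum group, $U\in B(H)\bar\ot L^\infty(\G)$ a unitary
representation, and $\varphi(x)=U(x\ot1)U^*$. For a normal functional $\omega$
on $L^\infty(\G)$ put $x_\omega=(\id\ot\omega)\varphi(x)$. We assume that $D$
is \emph{equivariant}, that is, $\varphi(E_L)=E_L\ot1$ for all $L$.

Let $M\subset B(H)$ be an infinite dimensional von Neumann algebra on which
$\varphi$ restricts to an action with fixed point algebra $\C1$. The spectral
subspaces $\B_v\subset M$, indexed by the irreducible unitary representations
$v$ of $\G$, are finite dimensional \cite{Bo}. Their sum $\B$ is the
coordinate algebra of the quantum homogeneous space. The projections
$p_v:M\to\B_v$ are of the form $x\mapsto x_\omega$ and separate the points of
$M$. The standard examples are $\Oq(\G)$ and its coideal $*$-subalgebras,
acting on the square integrable sections of an equivariant spinor module.

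\begin{thm}\label{t-equiv}
Suppose that for each $x\in\B$ there is an element $\sigma(x)\in M$ such that
$x\sim\sigma(x)$. Then $\sigma$ is an equivariant $*$-automorphism of $\B$ and
$\sigma^2=\id$. Consequently, the twist of a twisted spectral triple with
Dirac operator $D$ over any $*$-algebra $\Cc$ with $\B\subset\Cc\subset M$ is
an involution.
\end{thm}

\begin{proof}
Equivariance gives $(E_LxE_L)_\omega=E_Lx_\omega E_L$. Hence $x_\omega$ is
compact if $x$ is. For $0\ne x\in M$ the element $(x^*x)_h$ is a positive
multiple of $1$. Therefore $M$ contains no nonzero compact operator. By Lemma
\ref{l-basic}(iii), for a given $x$ there is at most one $y\in M$ with
$x\sim y$. So $\sigma$ is an algebra homomorphism.

By Lemma \ref{l-basic}(i), $x\sim y$ implies $x_\omega\sim y_\omega$. Thus
$\sigma(x_\omega)=\sigma(x)_\omega$. In particular $\sigma(\B_v)\subset\B_v$,
and $\sigma$ is equivariant. Lemma \ref{l-basic}(ii) yields
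$\sigma(\sigma(x)^*)=x^*$, so $\sigma$ is a regular automorphism of $\B$.

Let $W_v$ be the space of rows $x=(x_1,\dots,x_n)$ over $\B$ with
$\varphi(x_j)=\sum_ix_i\ot v_{ij}$. The entries of these rows span $\B_v$. For
$x,y\in W_v$ the element $\langle x,y\rangle=\sum_jx_jy_j^*$ is invariant,
hence a scalar. This defines an inner product. From $x_j\sim\sigma(x_j)$ and
$\sigma(y_j)^*\sim y_j^*$ we obtain
$\langle x,\sigma y\rangle1\sim\langle\sigma x,y\rangle1$, and so these two
numbers are equal. Thus $\sigma$ is self-adjoint on $W_v$. It follows that
$\sigma$ is diagonalizable on $\B$ with real eigenvalues. If $\sigma(x)=sx$,
then $\sigma(x^*)=s^{-1}x^*$.

Suppose that $\sigma^2\ne\id$. Then some $W_v$ contains a unit vector $x$ with
$\sigma x=sx$ and $|s|>1$. The column $X=(x_1^*,\dots,x_n^*)^{\mathrm t}$ is an
isometry and $x_j^*\sim s^{-1}x_j^*$. Choose $L$ as in Lemma \ref{l-LY}, and so
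large that $E_L\ne0$. Then for every large $k$ the column $X_k$ has an entry
$y$ with $E_LyE_L\ne0$, and $\sigma(y)=s^{-k}y$.

On the other hand, $y\mapsto E_LyE_L$ is an equivariant map to the finite
dimensional comodule $B(E_LH)$. It vanishes on $\B_w$ for all $w$ outside a
finite set $F$. For large $k$ the number $s^{-k}$ is not an eigenvalue of
$\sigma$ on $\bigoplus_{w\in F}\B_w$. Then $p_wy=0$ for all $w\in F$, whence
$E_LyE_L=0$. This contradiction proves that $\sigma^2=\id$. A regular
involution preserves $*$.

Finally, for $x\in\Cc$ we have $p_vx\sim p_v\sigma(x)$. Hence $\sigma$
commutes with all $p_v$ on $\Cc$, and $p_v\sigma^2(x)=\sigma^2(p_vx)=p_vx$.
\end{proof}

\begin{rem}
Involutions do occur. On the circle, $De_n=(-1)^nne_n$ is twisted by the
rotation through $\pi$. They carry no modular information: if $\sigma^2=\id$,
then by Lemma \ref{l-basic}(v) the ordinary commutators $[D_\epsilon,x]$ are
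bounded.
\end{rem}

\section{The Hopf $*$-algebras $\Oq(G_q)$}\label{s-Gq}

\textbf{From now on $G$ is a simply connected compact semisimple Lie group of
rank $r\ge1$, $0<q<1$, and $\A=\Oq(G_q)$.}
Our conventions are those of \cite{NT2}. Let $T$ be a maximal torus, $P$ the
weight lattice, $\omega_i$ the fundamental weights and $\alpha_i$ the simple
roots. Put $Q^+=\sum_i\N\alpha_i$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let
$w_0$ be the longest element of the Weyl group and $\ell$ its length. For
$G=\SU(2)$ we have $q_1=q$, and the fundamental corepresentation is
$\left(\begin{smallmatrix}a&-qc^*\\c&a^*\end{smallmatrix}\right)$ with $ac=qca$.

A matrix coefficient whose row has weight $\mu$ and whose column has weight
$\nu$ is said to have \emph{weight} $(\mu,\nu)$. This is a grading of $\A$,
and $*$ reverses it. The elements with $\nu=0$ span $\Oq(G_q/T)$. Each
$\chi\in T_\C=\mathrm{Hom}(P,\C^\times)$ defines a character of $\A$, and
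$\chi\triangleright x:=x_{(1)}\chi(x_{(2)})=\chi^\nu x$ for $x$ of weight
$(\mu,\nu)$. The maps $x\mapsto\chi'{}^\mu\chi^\nu x$ with
$\chi',\chi\in T_\C$ are the \emph{winding automorphisms}. The modular
automorphism $\rho$, defined by $h(xy)=h(y\rho(x))$, is one of them. Its
eigenvalues are positive and $\rho\ne\id$.

We use the following known facts. For (A)--(C) see \cite[Chapter 9]{Jo},
\cite{DL} and \cite{HLT}, and for (D) see \cite{KoS}, \cite{NT2} and
\cite{RY}.

\medskip\noindent
(A) The algebra $\A$ is a domain. Its finite dimensional simple modules are
the characters $\chi\in T_\C$. If $J$ is the intersection of their kernels,
then $\A/J=\C[P]$.

\medskip\noindent
(B) (Gauss decomposition.) For dominant $\lambda$ let $t^\lambda$ be the
matrix coefficient of weight $(\lambda,\lambda)$ of the simple module
$V_\lambda$, normalized by $\varepsilon(t^\lambda)=1$. These elements form an
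Ore set. The localization is
\[
\Ac=\C[P]\ot U_q(\mathfrak n)\ot U_q(\mathfrak n),
\]
where $\C[P]$ has the basis $t^\lambda$, $\lambda\in P$, and the two copies of
$U_q(\mathfrak n)$ commute with each other. Their generators $e_i$ and $f_i$
are such that $t^{\omega_i}e_i$ and $f_it^{\omega_i}$ are the matrix
coefficients of $V_{\omega_i}$ of weights $(\omega_i,\omega_i-\alpha_i)$ and
$(\omega_i-\alpha_i,\omega_i)$. With $\deg e_i=\deg f_i=\alpha_i$ the algebra
$\Ac$ is $Q^+$-graded, and
\begin{align}\label{e-t}
t^\lambda x=q^{(\lambda,\beta)}xt^\lambda,\qquad x\in\Ac_\beta.
\end{align}
Let $\Ac_n$ be the sum of the $\Ac_\beta$ with $\beta$ of height $n$. The
ideal of $\Ac$ generated by $J$ is $\Ac_{>0}$, and $t^\lambda$ is invertible
modulo $J$. Hence
\begin{align}\label{e-Jn}
\A/J^n=\Ac/\Ac_{\ge n}.
\end{align}

\medskip\noindent
(C) Fix an orthonormal weight basis of $V_\lambda$. Let $u_0,\dots,u_N$ be the
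column of matrix coefficients which belongs to the highest weight vector.
Write the weight of $u_j$ as $(w_0(\lambda-\beta_j),\lambda)$, with
$\beta_0=0$. Then $\lambda-\beta_j$ runs through the weights of $V_\lambda$,
so $(\lambda,\beta_j)>0$ for $j>0$. Put $z_\lambda=u_0$. We have
\begin{gather}
\textstyle\sum_ju_j^*u_j=1,\label{e-col}\\
z_\lambda x=q^{(\lambda,w_0\mu-\nu)}xz_\lambda,\qquad
z_\lambda^*x=q^{(\lambda,w_0\mu-\nu)}xz_\lambda^*\label{e-z}
\end{gather}
for $x$ of weight $(\mu,\nu)$. In particular all $z_\lambda$ and $z_\lambda^*$
commute. For $x=u_j$ the exponent in (\ref{e-z}) is $-(\lambda,\beta_j)$.

\medskip\noindent
(D) For $\tau\in T$ let $\pi_\tau$ be Soibelman's irreducible representation
of $\A$ attached to $(w_0,\tau)$. It acts on $\ell^2(\N^\ell)$, whose standard
basis is indexed by families $(m_\alpha)$ over the positive roots. Up to a
constant phase, $\pi_\tau(z_\lambda)$ is the diagonal operator with entries
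$\tau^\lambda q^{(\lambda,\sum m_\alpha\alpha)}$. The GNS representation of
$h$ is a multiple of $\int_T^\oplus\pi_\tau\,d\tau$. It is faithful on the
enveloping $C^*$-algebra of $\A$, and
$L^\infty(G_q)=B(\ell^2(\N^\ell))\bar\ot L^\infty(T)$. In particular, in every
$*$-representation $|z_\lambda|$ has countable spectrum.

\medskip
A $*$-representation of $\A$ is called \emph{normal} if it extends to a normal
representation of $L^\infty(G_q)$. This covers $L^2(G_q)\ot S$ for any Hilbert
space $S$, and all its subrepresentations. Put $z_i=z_{\omega_i}$, and let
$x_i$ be the entry $u_j$ with $\beta_j=\alpha_i$ of the column for
$\lambda=\omega_i$. For $\SU_q(2)$ one has $z_1=c$ and $x_1=a$.

\begin{lemma}\label{l-normal}
Let $\pi$ be a normal representation on $H$, suppressed in the notation.\\
{\rm(i)} It is faithful on $\A$, the image of $L^\infty(G_q)$ contains no
nonzero compact operator, and no $z_i$ has an eigenvector.\\
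{\rm(ii)} $H=\bigoplus_{\beta\in Q^+}H_\beta$, where
$|z_\lambda|=q^{(\lambda,\beta)}$ on $H_\beta$, and $H_0\ne0$.\\
{\rm(iii)} The operator $x_i^*$ maps $H_{n\alpha_i}$ into $H_{(n+1)\alpha_i}$,
and $x_ix_i^*=1-q_i^{2n+2}$ on $H_{n\alpha_i}$.
\end{lemma}

\begin{proof}
By (D), $H=\ell^2(\N^\ell)\ot K$ with a normal $L^\infty(T)$-module $K$, and
$x\in\A$ acts as the function $\tau\mapsto\pi_\tau(x)$. This is a
trigonometric polynomial, so for $x\ne0$ it is nonzero almost everywhere. The
image of $L^\infty(G_q)$ has no minimal projections, and the level sets of
$\tau^{\omega_i}$ have measure zero. This gives (i) and (ii).

By (\ref{e-z}), $u_j$ maps $H_\beta$ into $H_{\beta-\beta_j}$, which is zero
unless $\beta-\beta_j\in Q^+$. Let $\lambda=\omega_i$. Since
$\omega_i-k\alpha_i$ is not a weight of $V_\lambda$ for $k\ge2$, all entries
of the column except $z_i$ and $x_i$ vanish on $H_{n\alpha_i}$. So
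(\ref{e-col}) gives $x_i^*x_i=1-q_i^{2n}$ on $H_{n\alpha_i}$. In each
$\pi_\tau$ the spaces $H_{n\alpha_i}$ are one-dimensional, and (iii) follows.
\end{proof}

\section{Covariant differential calculi}\label{s-calc}

In this section $\pi$ is an arbitrary $*$-representation of $\A$ on $H$, and
$\sigma:\A\to B(H)$ is an arbitrary algebra homomorphism such that
$\pi(x)\sim\sigma(x)$ for all $x\in\A$. Put
\[
\dif_Dx=D\pi(x)-\sigma(x)D.
\]
The span $\Omega_D$ of the bounded operators $\sigma(x)\dif_Dy$ is an
$\A$-bimodule with $x\cdot B\cdot y=\sigma(x)B\pi(y)$, and $(\Omega_D,\dif_D)$
is a first order differential calculus.

\begin{thm}\label{t-calc}
Suppose that $(\Omega_D,\dif_D)$ is isomorphic to a finite dimensional
left-covariant first order differential calculus $(\Gam,\dif)$ over $\A$. Then
the quantum tangent space of $\Gam$ annihilates $J$. In particular, $\dif$
vanishes on $\Oq(G_q/T)$.
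\end{thm}

Thus such a calculus differentiates only along the fibres of $G_q\to G_q/T$.
Every calculus with $\ker\dif=\C1$ is excluded, and among them are the $3D$-
and the $4D_\pm$-calculi on $\SU_q(2)$.

Recall from \cite[Chapter 14]{KS} that $\Gam$ is free as a left and as a right
$\A$-module. The space $\GamL$ of left-invariant forms is a right $\A$-module,
and $\theta x=x_{(1)}(\theta\triangleleft x_{(2)})$ for $\theta\in\GamL$. It
is isomorphic to $\ker\varepsilon/\mathcal R$, where $\mathcal R$ is the right
ideal of the calculus. By (A) its composition factors are characters.

\begin{lemma}\label{l-eigen}
Let $\chi$ be a composition factor of $\GamL$. Let $\lambda$ be a dominant
weight, $z=z_\lambda$ and $\kappa=\chi^\lambda$. Then there is a nonzero form
$\eta\in\Gam$ such that
\[
\eta z=\kappa z\eta,\qquad\eta z^*=\kappa^{-1}z^*\eta.
\]
\end{lemma}

\begin{proof}
Let $C$ be the commutative domain generated by $z$ and $z^*$, and let $F$ be
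its field of fractions. The left $C$-module $\Gam$ is torsion free, so it
embeds in $F\ot_C\Gam$. The right multiplications by $z$ and $z^*$ are
commuting $F$-linear operators on this space.

A composition series of $\GamL$ induces a finite filtration of $\Gam$ by
subbimodules. The subquotients are the bimodules $\A\theta_k$ with
$\theta_kx=(\chi_k\triangleright x)\theta_k$, where $\chi_k$ runs through the
composition factors. By (\ref{e-z}), $x\theta_k$ is a common eigenvector of
the two operators for every homogeneous $x$. Hence both operators are locally
finite on $F\ot_C\Gam$. If $\chi_k=\chi$, then $\theta_k$ has the eigenvalues
$\kappa z$ and $\kappa^{-1}z^*$. So this pair also belongs to a common
eigenvector in $F\ot_C\Gam$. It remains to clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-calc}]
The main point is that all composition factors of $\GamL$ lie in $T$. Suppose
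that one of them, $\chi$, does not. Choose a fundamental weight $\lambda$ such
that $\kappa=\chi^\lambda$ has $|\kappa|\ne1$. Let $\eta$ be as in Lemma
\ref{l-eigen}, and let $B\in\Omega_D$ be the corresponding operator. Then
\begin{align}\label{e-B}
\sigma(z)B=\kappa^{-1}B\pi(z),\qquad\sigma(z^*)B=\kappa B\pi(z)^*.
\end{align}
The operator $\pi(z)$ is normal. Let $\pi(z)=v|\pi(z)|$ be its polar
decomposition. For a Borel subset $\Omega$ of the unit circle $\mathbb T$ let
$p(\Omega)$ be the spectral projection of $\pi(z)$ for
$\{w\ne0\,|\,w/|w|\in\Omega\}$. Let $Z$ be the closed set of all
$\zeta\in\mathbb T$ such that $Bp(\Omega)\ne0$ for every open neighbourhood
$\Omega$ of $\zeta$. Then $Bp(\mathbb T\setminus Z)=0$.

\emph{Step 1. The set $Z$ is infinite.} Otherwise
$x=z\prod_{\zeta\in Z}(z-\zeta^2z^*)$ is a nonzero element of $\A$ with
$\pi(x)=p(\mathbb T\setminus Z)\pi(x)$. Then $B\pi(x)=0$, that is, $\eta x=0$.
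This is impossible in a free module over a domain.

\emph{Step 2. Let $\Omega$ be an open neighbourhood of a point of $Z$. Then
there is a bounded operator $B'\ne0$ such that}
\begin{align}\label{e-Bs}
B'=B'p(\Omega),\qquad\sigma(z)B'=\kappa^{-1}sB'v,\qquad
\sigma(z^*)B'=\kappa sB'v^*
\end{align}
\emph{holds with $s=1$.} Since $|\pi(z)|$ has countable spectrum, it has an
eigenvalue $s>0$, with eigenprojection $p_s$, such that $B'=Bp(\Omega)p_s\ne0$.
By (\ref{e-B}) this operator satisfies (\ref{e-Bs}). Any solution of
(\ref{e-Bs}) has $\sigma(z^*z)B'=s^2B'$. If $s\ne1$, then (\ref{e-col}) shows
that $\sigma(u_j)B'\ne0$ for some $j>0$. By (\ref{e-z}), $\sigma(u_j)B'$
satisfies (\ref{e-Bs}) with $s$ replaced by $q^{-(\lambda,\beta_j)}s$. These
factors are finitely many numbers greater than $1$, and
$s^2\le\|\sigma(z^*z)\|$. So the procedure ends, and it can only end at $s=1$.

\emph{Step 3.} Let $\zeta_0$ be an accumulation point of $Z$. For
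$\xi\in\mathbb T$ put
\[
y=\xi z+\bar\xi z^*,\qquad
g(\zeta)=\xi\kappa^{-1}\zeta+(\xi\kappa^{-1}\zeta)^{-1},\quad\zeta\in\mathbb T.
\]
Since $|\kappa|\ne1$, the map $g$ parametrizes a nondegenerate ellipse
injectively. We choose $\xi$ such that $g(\zeta_0)\notin\R$. With the
injective compact operator $R=(D-i)^{-1}$ one computes
\[
R\sigma(y)=YR,\qquad Y:=\pi(y)+R\bigl(i\pi(y)-i\sigma(y)-\dif_Dy\bigr).
\]
Thus $Y$ is a compact perturbation of a bounded self-adjoint operator. By the
analytic Fredholm theorem the non-real points of its spectrum are isolated.

Let $\zeta\in Z$, and let $\Omega$ and $B'$ be as in Step 2. On $p(\Omega)H$
the operator $v$ is unitary, and we have $Y\,RB'=RB'\,g(v)$ with $RB'\ne0$. By
Rosenblum's theorem \cite{Ro}, operators with disjoint spectra have no nonzero
bounded intertwiner. Hence the spectrum of $Y$ meets $g(\overline\Omega)$.
Shrinking $\Omega$ we find that $g(\zeta)$ lies in the spectrum of $Y$. So
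$g(\zeta_0)$ is a non-real accumulation point of this spectrum, which is a
contradiction.

\emph{Step 4.} Now all composition factors of the finite dimensional module
$\A/\mathcal R$ lie in $T$. A power of $J$ annihilates this module, so by
(\ref{e-Jn}) it is an $\Ac$-module. The eigenvalues of $t^{\omega_i}$ on it
have modulus one. By (\ref{e-t}) the elements $e_i$ and $f_i$ shift the
generalized eigenspaces by a factor $q_i^{\pm1}$, so they act as zero.
Therefore $J$ acts as zero, and $J\subset\mathcal R$. This means that the
functionals $X_i$ of the tangent space factor through $\C[P]$. For
$x\in\Oq(G_q/T)$ we obtain
$\dif x=\sum_ix_{(1)}X_i(x_{(2)})\theta_i=\sum_ixX_i(1)\theta_i=0$, where
$\{\theta_i\}$ is the dual basis of $\GamL$.
\end{proof}

\begin{rem}
The order of the two representations is irrelevant. If the operators
$D\sigma(x)-\pi(x)D$ form a left-covariant calculus, then their adjoints form
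the conjugate calculus. This is again left-covariant, and it is of the type
considered above with second representation $x\mapsto\sigma(x^*)^*$.
\end{rem}

\section{Twisted spectral triples on $G_q$}\label{s-main}

For $G=\SU(2)$ and $s>0$ let $\vartheta_s$ be the winding automorphism with
\[
\vartheta_s(a^*)=sa^*,\quad\vartheta_s(a)=s^{-1}a,\quad
\vartheta_s(c)=c,\quad\vartheta_s(c^*)=c^*.
\]
Then $\rho=\vartheta_{q^2}$. For any winding automorphism $\vartheta$ of $\A$
let $|\vartheta|$ be the one obtained by replacing each eigenvalue by its
absolute value.

\begin{prop}\label{p-wind}
Let $\Cc$ be an algebra with $\A\subset\Cc\subset L^\infty(G_q)$, let $\pi$ be
a normal representation, and let $\sigma$ be an automorphism of $\Cc$ with
$\pi(x)\sim\pi(\sigma(x))$ for all $x\in\Cc$. Suppose that a power $\sigma^m$,
$m\ge1$, agrees on $\A$ with a winding automorphism $\vartheta$. If $r\ge2$,
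then $|\vartheta|=\id$. If $G=\SU(2)$, then $|\vartheta|=\vartheta_s^m$ with
$1\le s\le q^{-1}$.
\end{prop}

\begin{proof}
Let $x\in\A$ be homogeneous, $\vartheta(x)=\gamma x$. For each $m$-th root
$\zeta$ of $\gamma$ put $x_\zeta=\frac1m\sum_{k=0}^{m-1}\zeta^{-k}\sigma^k(x)$.
Then $x=\sum_\zeta x_\zeta$ and $\sigma(x_\zeta)=\zeta x_\zeta$. If
$\zeta\notin\R$, then $\pi(x_\zeta)=0$ by Lemmas \ref{l-basic}(iv) and
\ref{l-normal}(i). Fix $0<\epsilon<1$, replace $D$ by $D_\epsilon$, and
suppress $\pi$. By Lemma \ref{l-basic}(v) we now have
\[
x\sim s(x)x,\qquad s(x):=|\gamma|^{\epsilon/m}.
\]
The number $s(x)$ is the value of a homomorphism $P\times P\to\R_{>0}$ on the
weight of $x$. In particular $z_j^*z_j\sim z_j^*z_j$. The eigenvalue $1$ of
$z_j^*z_j$ is isolated in the spectrum, so its eigenprojection $p_j$ satisfies
$p_j\sim p_j$.

First compress to the range $H_0$ of $p_1\cdots p_r$. There each $z_j$ is
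unitary and has no eigenvector, so $H_0$ is infinite dimensional. Lemma
\ref{l-iso}(i), applied to $z_j$ and to $z_j^*$, gives $s(z_j)=1$. Thus
$z_j\sim z_j$ for all $j$.

Next fix $i$ and compress to the range $\bigoplus_nH_{n\alpha_i}$ of
$\prod_{j\ne i}p_j$. By (\ref{e-z}), $x_i$ commutes with $z_j$ and $z_j^*$ for
$j\ne i$, and hence with this projection. By Lemma \ref{l-normal}(iii),
\[
S=x_i^*(1-q_i^2z_i^*z_i)^{-1/2}
\]
is an isometry of the range, and $S\sim s(x_i^*)S$. Lemma \ref{l-iso}(i) shows
that $s(x_i^*)\ge1$.

Let $r\ge2$ and choose $j\ne i$. Then $z_j$ commutes with $S$ and $S^*$ and
has no eigenvector. So Lemma \ref{l-iso}(ii) with $\kappa=1$ gives
$s(x_i^*)=1$. The weights $(w_0\omega_i,\omega_i)$ of the $z_i$ and
$(w_0\omega_i-w_0\alpha_i,\omega_i)$ of the $x_i$ generate a subgroup of
finite index in $P\times P$. Hence $s(x)=1$ for all homogeneous $x$, that is,
$|\vartheta|=\id$.

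Let $G=\SU(2)$. We have shown that $|\vartheta|$ fixes $c$. So
$|\vartheta|=\vartheta_s^m$, where $s^\epsilon=s(a^*)\ge1$. Now $cS=qSc$ and
$S^*c=qcS^*$. Lemma \ref{l-iso}(ii) with $\kappa=q$ gives $qs^\epsilon\le1$.
Finally let $\epsilon\to1$.
\end{proof}

\begin{thm}\label{t-main}
Let $\sigma$ be the twist of a twisted spectral triple over $\Oq(G_q)$ in a
normal representation.\\
{\rm(i)} If the rank of $G$ is at least two, then $\sigma^2=\id$.\\
{\rm(ii)} If $G=\SU(2)$, then $\sigma^2=\vartheta_s^2$ for some $s$ with
$1\le s\le q^{-1}$.
\end{thm}

\begin{proof}
By Proposition \ref{p-aut} in the appendix some power $\sigma^m$ is a winding
automorphism $\vartheta$. Hence $\sigma$ is diagonalizable. Its eigenvalues
are real by Lemmas \ref{l-basic}(iv) and \ref{l-normal}(i). Therefore
$\sigma^2=|\vartheta|^{2/m}$, and Proposition \ref{p-wind} applies.
\end{proof}

If a twisted spectral triple has $D^{-1}\in\mathcal L^{n,\infty}$, then the
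functional $\phi(x)=\Tr_\omega(\pi(x)D^{-n})$ satisfies
$\phi(xy)=\phi(y\sigma^{-n}(x))$. The same holds with $|D|$ in place of $D$ if
the triple is Lipschitz regular, that is, if $|D|$ also has bounded twisted
commutators \cite[Proposition 3.3]{CM}. So one might hope that the modular
automorphism of the Haar state arises from the twist.

\begin{cor}\label{c-haar}
Consider a twisted spectral triple in a normal representation over a
$*$-algebra $\Cc$ with $\A\subset\Cc\subset L^\infty(G_q)$. Suppose that
$h(xy)=h(y\sigma^{-n}(x))$ for some integer $n\ge1$ and all $x,y\in\Cc$. Then
$G=\SU(2)$ and $n\ge2$.
\end{cor}

\begin{proof}
For $x\in\A$ and $y\in\Cc$ we have $h(y(\sigma^{-n}(x)-\rho(x)))=0$. Since $h$
is faithful on $L^\infty(G_q)$, it follows that $\sigma^n=\rho^{-1}$ on $\A$.
As $|\rho|=\rho\ne\id$, Proposition \ref{p-wind} gives $G=\SU(2)$ and
$q^{-2}=s^n\le q^{-n}$.
\end{proof}

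\begin{rems}
1. Some hypothesis on the representation is needed in Theorem \ref{t-main}.
Let $(\tau_j)$ be a dense sequence in $T$ and
$\lambda=\omega_1+\dots+\omega_r$. On $\bigoplus_j\pi_{\tau_j}$ take
$D=\bigoplus_jj\,|\pi_{\tau_j}(z_\lambda)|^{-1}$. By (\ref{e-z}) all twisted
commutators vanish for a suitable winding automorphism. This is the analogue
of a diagonal operator on a countable dense subset of a manifold.

2. All our results use the compactness of the resolvent in the ordinary sense.
They say nothing against semifinite or modular spectral triples such as the
one in \cite{KSe}.
\end{rems}

\section{An example on $\SU_q(2)$}\label{s-ex}

Let $H=\ell^2(\N\times\Z)\ot\bigoplus_{k\ge0}\C^{k+1}$. On the first factor
put
\[
\pi(a)e_{n,m}=\sqrt{1-q^{2n}}\,e_{n-1,m},\qquad\pi(c)e_{n,m}=q^ne_{n,m+1}.
\]
This representation is unitarily equivalent to the one on $L^2(\SU_q(2))$. The
numbers $h_n(x)=\langle\pi(x)e_{n,m},e_{n,m}\rangle$ do not depend on $m$, and
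the Haar state is $h=(1-q^2)\sum_nq^{2n}h_n$. For $s>1$ let $D$ act on
$e_{n,m}\ot\C^{k+1}$ as the scalar
\begin{align}
\pm s^n(1+|m|+k),
\end{align}
where the sign is $+$ if and only if $k=0$ and $m\ge0$. The choice of signs is
modelled on the untwisted torus equivariant triples of \cite{CP2}.

\begin{thm}\label{t-ex}
For $1<s\le q^{-1}$ these data form a Lipschitz regular twisted spectral
triple over $\Oq(\SU_q(2))$ with twist $\vartheta_s$. The associated Fredholm
module pairs to $-1$ with a unitary of $C(\SU_q(2))$. For $s=q^{-2/3}$ we have
$\vartheta_s^3=\rho^{-1}$, $D^{-1}\in\mathcal L^{3,\infty}$, and
\begin{align}\label{e-res}
h(x)=(1-q^2)\operatorname{Res}_{w=3}\Tr\bigl(\pi(x)|D|^{-w}\bigr),
\qquad x\in\Oq(\SU_q(2)).
\end{align}
\end{thm}

\begin{proof}
The resolvent is compact because $s>1$. We have $D\pi(a^*)=s\pi(a^*)D$ and
$D\pi(a)=s^{-1}\pi(a)D$. The commutators of $D$ with $\pi(c)$ and $\pi(c^*)$
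are weighted shifts with weights of modulus at most $3(sq)^n\le3$. The same
holds for $|D|$. This proves the first assertion.

Let $P_+$ be the positive spectral projection of $D$. It commutes with
$\pi(a)$, and $[P_+,\pi(c)]$ is compact. Let $p\in C(\SU_q(2))$ be the
spectral projection of $c^*c$ for the eigenvalue $1$. Then $u=pc+1-p$ is
unitary. On $P_+H$ the operator $P_+\pi(u)P_+$ is the unilateral shift for
$n=0$ and the identity for $n>0$. Its index is $-1$.

For a fixed $n$ the value $j=1+|m|+k$ occurs with multiplicity
$\sum_{|m|<j}(j-|m|)=j^2$. Hence the number of eigenvalues of $|D|$ below $L$
is at most $\sum_n(Ls^{-n})^3=O(L^3)$. Moreover, with Riemann's zeta function,
\[
\Tr\bigl(\pi(x)|D|^{-w}\bigr)=\zeta(w-2)\sum_ns^{-nw}h_n(x),
\qquad\operatorname{Re}w>3.
\]
For $s^3=q^{-2}$ this gives (\ref{e-res}).
\end{proof}

Together with the untwisted triple of \cite{CP1}, which covers $s=1$, this
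shows that every value allowed by Theorem \ref{t-main}(ii) is attained.

\appendix
\section{Regular automorphisms of $\Oq(G_q)$}

The following proposition was used only in the proof of Theorem \ref{t-main}.
For $\mathrm{SL}_q(2)$ compare \cite{AC}. The last step of the proof adapts
the extremal ray argument of M.~Yakimov \cite{Ya}.

\begin{prop}\label{p-aut}
If $\sigma$ is a regular automorphism of $\A$, then some power $\sigma^m$,
$m\ge1$, is a winding automorphism.
\end{prop}

\begin{proof}
\emph{Step 1. Linearization.} The ideal $J$ is invariant under all
automorphisms. By (\ref{e-Jn}), $\sigma$ extends continuously to
$\hat\A=\prod_n\Ac_n$, and it induces a graded automorphism $\sigma_0$ of
$\bigoplus_n\Ac_n=\Ac$. On $\C[P]$ we have
$\sigma_0(t^\mu)=\psi^\mu t^{L\mu}$ with $\psi\in T_\C$ and
$L\in\mathrm{GL}(P)$. Applying $\sigma_0$ to (\ref{e-t}) in degree one, we see
that $L$ permutes the functionals $(\cdot,\alpha_i)$. So $L$ has finite order.
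Passing to a power of $\sigma$ we assume that $L=1$. Then $\sigma_0$ preserves
each $\Ac_\beta$.

Fix $t=t^\lambda$ with $(\lambda,\alpha_i)$ positive and independent of $i$.
Then $txt^{-1}=p^nx$ for $x\in\Ac_n$, where $0<p<1$. Write
$\sigma(t)=\psi^\lambda Yt$ with $Y\in1+\Ac_{>0}$. The recursion
\begin{align}\label{e-rec}
g_0=1,\qquad(1-p^n)g_n=\sum_{j=1}^np^{n-j}Y_jg_{n-j}
\end{align}
for the homogeneous components defines an invertible $g\in\hat\A$ with
$g=Ytgt^{-1}$, that is, $gtg^{-1}=Yt$. The automorphism $\Ad(g^{-1})\sigma$
maps $t$ to a multiple of $t$. So it preserves the eigenspaces $\Ac_n$ of
$\Ad(t)$, and it equals $\sigma_0$. Thus $\sigma=\Ad(g)\sigma_0$.

\emph{Step 2. Levi quotients.} Fix $i$. By Step 1 the closed ideal
$I=\prod_{\beta\notin\N\alpha_i}\Ac_\beta$ of $\hat\A$ is invariant under
$\sigma$. So $\sigma$ acts on the image $R$ of $\A$ in $\hat\A/I$. This image
is the quantized function algebra of the Levi subgroup with simple root
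$\alpha_i$. It is generated by the central subalgebra
$Z=\C[t^{\pm\omega_j}\,|\,j\ne i]$ and by the entries $a=t^{\omega_i}$,
$b=t^{\omega_i}e_i$, $c=f_it^{\omega_i}$ and $d$ of a quantum $2\times2$-matrix
with parameter $q_i$. Here
\begin{align}\label{e-det}
ad=\delta+q_ibc,\qquad b=-q_i\delta c^*,\qquad
\delta=t^{2\omega_i-\alpha_i}\in Z^\times.
\end{align}
The algebra $R=\bigoplus_{k\in\Z}R_k$ is a graded domain with
$R_k=\{x\,|\,xb=q_i^kbx\}$. The component $R_0=Z[b,c]$ is a polynomial ring,
and $R_k=R_0a^k$, $R_{-k}=R_0d^k$ for $k>0$. The image of $J$ is the ideal
$J'$ generated by $b$ and $c$. On $R/J'=\C[P]$ the map $\sigma$ multiplies
each monomial by a scalar.

Observe that an element $x\ne0$ with $bx\in xR$ is homogeneous. Indeed, if
$bx=xb'$, then a comparison of the extreme degrees gives $b'\in R_0$. Hence
$b'=q_i^{-k}b$ for each $k$ with $x_k\ne0$.

The element $b$ is normal and $R/bR$ is a domain. The same is then true for
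$x=\sigma(b)$. So $x=fa^k$ or $x=fd^k$ with $f\in R_0$ and $k\ge0$. Neither
$a$ nor $d$ lies in $J'\supset xR$, hence $f\in xR$. As $a$ and $d$ are not
invertible, this forces $k=0$. Thus $\sigma(b)\in R_0$, and likewise
$\sigma^{-1}(b)\in R_0$. Since $R_0$ is commutative and is the centralizer of
$b$, we obtain $\sigma(R_0)=R_0$. In particular $\sigma$ preserves
$R_0^\times=Z^\times$ and rescales each monomial of $Z$.

Now $R_0\sigma(a)=\sigma(a)R_0$, so $\sigma(a)$ is homogeneous. Modulo $J'$ it
is a scalar multiple of $a$, and therefore $\sigma(a)=fa$ with $f\in R_0$. The
same holds for $\sigma^{-1}$, so $f\in Z^\times$. Reduction modulo $J'$ gives
$f\in\C^\times$. Similarly $\sigma(d)\in\C^\times d$. Applying $\sigma$ to the
first equation in (\ref{e-det}) and comparing modulo $J'$ we get
\begin{align}\label{e-bc}
\sigma(b)\sigma(c)=\sigma(\delta)\delta^{-1}bc,\qquad
\sigma(\delta)\delta^{-1}\in\C^\times.
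\end{align}
So far only $L=1$ has been used.

By unique factorization in $R_0$, the map $\sigma$ permutes $b$ and $c$ up to
units. Replace $\sigma$ by $\sigma^2$. Then, for each $i$, there is a monomial
$t^\mu\in Z$ such that $\sigma(b)\in\C^\times t^\mu b$ and, by (\ref{e-bc}),
$\sigma(c)\in\C^\times t^{-\mu}c$. By (\ref{e-det}) it follows that
\[
\sigma(c^*)\in\C^\times t^\mu c^*,\qquad
\sigma^{-1}(c)^*\in\C^\times t^{-\mu}c^*.
\]
Regularity gives $\mu=0$.

\emph{Step 3. Reduction to $\sigma_0=\id$.} The winding automorphism of
$(\chi',\chi)$ multiplies $t^\mu$ by $(\chi'\chi)^\mu$. It multiplies the
element $b$ of the $i$-th Levi quotient by
$(\chi'\chi)^{\omega_i}\chi^{-\alpha_i}$. So there is a winding automorphism
$\vartheta$ such that $\tau=\vartheta^{-1}\sigma$ acts trivially on $\A/J$ and
fixes $b$ for every $i$. By (\ref{e-bc}), applied to $\tau$, it also fixes
$c$. Since $\Ac_{\alpha_i}$ embeds in $\hat\A/I$, the graded automorphism
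$\tau_0$ fixes $e_i$ and $f_i$. Hence $\tau_0=\id$, and Step 1 gives
$\tau=\Ad(g)$. Here $g$ is given by (\ref{e-rec}) with $Y=\tau(t)t^{-1}$.

\emph{Step 4. We have $g=1$.} Put $Y'=\tau^{-1}(t)t^{-1}$. Both $Y$ and $Y'$
are finite sums, because $\tau^{\pm1}(t)\in\A$. From $Y'=g^{-1}tgt^{-1}$ we
obtain
\begin{align}\label{e-YgY}
g=YgY'.
\end{align}
By (B) the algebra $\Ac$ has a basis of homogeneous PBW monomials $M_m$,
$m\in\Lambda=P\times\N^{2\ell}$. Their height $n(m)$ is linear in $m$. For a
suitable lexicographic order, $M_mM_{m'}$ is a nonzero multiple of $M_{m+m'}$
plus a combination of smaller monomials of the same height \cite{DK}. Extend
the order to the rational span of $\Lambda$. If $n(m)>0$, call $m/n(m)$ the
\emph{slope} of $M_m$.

Suppose that $Y\ne1$, and let $\theta$ be the largest slope occurring in
$Y-1$. The series in $1+\prod_{n>0}\Ac_n$ all of whose nonconstant terms have
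slope at most $\theta$ form a group $\mathcal F$. By (\ref{e-rec}),
$g\in\mathcal F$, and hence $Y'\in\mathcal F$. For $x\in\mathcal F$ let
$\ini(x)$ be the sum of $1$ and the terms of slope $\theta$. The points of
$\Lambda$ on the ray through $\theta$ are the multiples of one primitive
vector. So the corresponding monomials, multiplied modulo smaller ones, span a
polynomial ring $\C[w]$. The map $\ini$ is a homomorphism from $\mathcal F$ to
the commutative group $\C[[w]]^\times$. Now (\ref{e-YgY}) gives
$\ini(Y)\ini(Y')=1$. Both factors are polynomials in $w$, and the first one is
not constant. This is impossible. Therefore $Y=1$, $g=1$ and
$\sigma=\vartheta$.
\end{proof}

\end{document}
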